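\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\N^\N}}
\newcommand{\Cantor}{{2^\N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Arith}{\mathcal{A}_3}
\newcommand{\Th}{\textsc{Th}}
\newcommand{\Jan}{\textsc{Jan}}

\title{The continuous Weihrauch lattice is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the continuous Weihrauch lattice has no non-trivial automorphism, and that it is biinterpretable with third-order arithmetic without parameters. Hence the usual operations and benchmark problems of Weihrauch complexity are first-order definable from continuous reducibility alone. Distinct upper cones are never isomorphic. We also show that the propositional theory of this Heyting algebra is exactly Jankov's logic.
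\end{abstract}

\section{Introduction}

Weihrauch reducibility compares mathematical problems by asking whether one can be solved with a single call to the other \cite{bg,survey}. Its continuous version allows arbitrary continuous maps before and after the call, and so measures how discontinuous a problem is. \textsc{Higuchi} and \textsc{Pauly} \cite{hp} found that the continuous degrees form a Heyting algebra $\C$, whereas the computable degrees $\mathfrak{W}$ do not. They showed that the propositional theory of $\C$ contains Jankov's logic, and left its exact determination open.

Behind such results lies the question of how much a degree structure remembers about the problems it was built from. Most work on Weihrauch degrees uses operations such as products, composition and parallelization, and benchmarks such as $\mathrm{LPO}$ and weak K\H{o}nig's lemma, all of which are defined on representatives. \textsc{Pauly} \cite{update} asked which parts of this algebraic structure are definable from which others. For $\C$ we give a complete answer: \emph{the order determines every degree, and it defines every relation on degrees that third-order arithmetic can define} (Theorems \ref{thm:rigid} and \ref{thm:biint}, Corollary \ref{cor:def}). The first-order theory of $\C$ is therefore as complicated as possible. Its propositional theory, in contrast, is just Jankov's logic (Theorem \ref{thm:jan}).

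The closest earlier result is due to \textsc{Lempp}, \textsc{Miller}, \textsc{Pauly}, \textsc{Soskova} and \textsc{Valenti} \cite{lmpsv}. They defined the identity in $\mathfrak{W}$ and deduced that the theory of $\mathfrak{W}$ is recursively isomorphic to third-order arithmetic, using the corresponding theorem for the Medvedev degrees \cite{lns,shafer}. On the continuous side, particular parts of the structure have been analysed: degrees of finite-valued functions, including undecidability results \cite{hertling,ksz}, and the weakest discontinuous problems \cite{dis,ps,mourad}. The notion of biinterpretability comes from the work of \textsc{Slaman} and \textsc{Woodin} on the Turing degrees \cite{sw}, whose rigidity is the subject of the recent preprint \cite{openai}.

These approaches do not carry over to $\C$. The argument in \cite{lmpsv} takes place among the problems below the identity, and all non-empty ones have the same continuous degree. Every problem with a single instance is continuous, so neither Turing degrees nor individual instances are visible. Our proof is topological and set-theoretic instead. We fix one problem $M$, the comparison of two reals in a well-ordering. Every degree turns out to be a supremum of \emph{thin} problems, for which $M$ can solve one out of any two distinct instances. The instances of a thin problem can be told apart inside the lattice, and countable joins and meets then let us attach names to them and to their solutions.

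\section{Preliminaries}

We work in ZFC and write $\cont$ for the cardinality of the continuum. Finite and countable tuples of points of $\Baire$ are identified with points of $\Baire$ by interleaving. Juxtaposition denotes concatenation.

A \emph{problem} $P$ assigns to each \emph{instance} $x$ in a non-empty set $\dom(P)\subseteq\Baire$ a non-empty set $P(x)\subseteq\Baire$ of \emph{solutions}. We write $P\le Q$ if there are partial continuous maps $K,H$ such that, for all $x\in\dom(P)$,
\[
K(x)\in\dom(Q)\quad\text{and}\quad H(x,y)\in P(x)\ \text{ for all } y\in Q(K(x)).
\]
This is the relation $\le_W^c$ of \cite{hp}. Partial continuous maps extend to $G_\delta$ domains, so there is a list of $\cont$ pairs $(K,H)$, the \emph{candidates}, which contains a witness for every true reduction.

A \emph{degree} is the equivalence class of a problem, and we use the same letter for both. The least degree $\one$ consists of the \emph{continuous} problems, those with a continuous choice function. As in \cite{hp}, $\C$ is the set of degrees with a greatest element $\top$ adjoined, and $\C_0$ also contains the empty problem $\bot$. Both extra elements are definable, and we disregard them until Section \ref{sec:jan}.

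For countable families we put
\[
\Big(\bigvee_n P_n\Big)(mx)=P_m(x),\qquad
\Big(\bigwedge_n P_n\Big)(\langle x_n\rangle_n)=\bigcup_n nP_n(x_n),
\]
and the product $\prod_n P_n$ asks for a solution to every coordinate of $\langle x_n\rangle_n$. The first two operations give suprema and infima of degrees. Their binary versions are called $\coprod$ and $\oplus$ in \cite{hp}. A solution $ny$ of a meet is said to be on the \emph{$P_n$-side}. A product lies above each of its factors. Empty joins, empty products and restrictions to the empty set are understood to be $\one$. We use the following theorem throughout.

\begin{theorem}[\cite{hp}]\label{thm:hp}
$\C$ is a Heyting algebra. In particular it is distributive, and if $P\nleq Q$, then there is a greatest degree $R$ with $R\wedge P\le Q$, denoted by $P\to Q$.
\end{theorem}

Any $\cont$ problems $P_i$, $i\in\Baire$, have the upper bound $\langle i,x\rangle\mapsto P_i(x)$. No problem $E$ has greatest degree: index the candidates by reals $x$, and let $f(x)$ differ from $H_x(x,e)$ for some $e\in E(K_x(x))$ whenever this makes sense. Then $f\nleq E$.

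Third-order arithmetic is the structure $\Arith=(\N,\Cantor,\mathcal{P}(\Cantor);+,\cdot,\in)$. For $x,y\in\Cantor$, the pair $z=\langle x,y\rangle$ satisfies $z(2n)=x(n)$ and $z(2n+1)=y(n)$. A \emph{code} is a non-empty set $G\subseteq\Cantor$, and it describes the problem
\[
P_G(x)=\{y\mid\langle x,y\rangle\in G\}.
\]
As $\Baire$ embeds into $\Cantor$, every degree has a code. The relation $P_G\le P_{G'}$ is definable in $\Arith$.

\begin{definition}
$\C$ is \emph{biinterpretable with $\Arith$ without parameters} if there are a non-empty set of tuples $\bar p$, definable without parameters in $(\C,\le)$, and fixed first-order formulas which, for each such $\bar p$, interpret a copy of $\Arith$ and define the relation ``$g$ represents in this copy a code of the degree $R$''.
\end{definition}

\section{The lattice}

\subsection{Local reductions}

For $x\in\dom(P)$ we write $P\le_x Q$ if $P|_V\le Q$ for some neighbourhood $V$ of $x$. The set
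\[
\Ess_Q(P)=\{x\in\dom(P)\mid P\nleq_x Q\}
\]
is closed in $\dom(P)$. If it is all of $\dom(P)$, we say that $P$ is \emph{nowhere below} $Q$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(1)]
\item If $P\le_x Q$ for all $x\in X$, then $P|_X\le Q$.
\item If $P\le_x\bigvee_n Q_n$, then $P\le_x Q_n$ for some $n$.
\item If $P\le_x Q$ and $P\le_x Q'$, then $P\le_x Q\wedge Q'$.
\item If $P\le Q_{n,0}\vee Q_{n,1}$ for all $n$, there is a continuous \emph{labelling} $\ell:\dom(P)\to\Cantor$ with $P\le_x Q_{n,\ell(x)(n)}$ for all $x$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover $X$ by disjoint basic clopen sets on which a reduction exists, and combine the reductions. For (3), intersect the neighbourhoods. Items (2) and (4) hold because the first digit of $K(x)$ is locally constant.
\end{proof}

We use (1)--(3) without further mention. A degree $R$ is \emph{$\sigma$-prime} if $R\le\bigvee_n Q_n$ implies $R\le Q_n$ for some $n$. A \emph{centre} of a problem $R$ is an instance all of whose neighbourhoods $V$ satisfy $R\le R|_V$. These are variants of the notions of countable irreducibility and fractality in \cite{survey}.

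\begin{lemma}\label{lem:centre}
A problem is $\sigma$-prime iff it has a centre. Countable meets and finite products of $\sigma$-prime problems are $\sigma$-prime, and any tuple of centres is a centre.
\end{lemma}

\begin{proof}
A problem with a centre is $\sigma$-prime by Lemma \ref{lem:local}(2). If $R$ has no centre, then countably many basic open sets $V_n$ with $R\nleq R|_{V_n}$ cover its domain, and $R\le\bigvee_n R|_{V_n}$. The last assertion holds as each neighbourhood of a tuple contains a product of neighbourhoods of its coordinates.
\end{proof}

\begin{definition}
The problem $\Gamma Q$ is given by $\Gamma Q(0^\N)=\{0^\N\}$ and $\Gamma Q(0^n1x)=1Q(x)$ for $n\in\N$, $x\in\dom(Q)$.
\end{definition}

The operator $\Gamma$ is monotone, $Q\le\Gamma Q$, and $0^\N$ is a centre of $\Gamma Q$.

\begin{lemma}\label{lem:gamma}
$P\le\Gamma Q$ iff there is a closed $Z\subseteq\dom(P)$ such that $P|_Z$ is continuous and $P|_{\dom(P)\setminus Z}\le Q$.
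\end{lemma}

\begin{proof}
Given a reduction $(K,H)$, take $Z=K^{-1}(0^\N)$. Conversely, let $K$ be the forward map of a reduction on the complement of $Z$. Send $Z$ to $0^\N$, and send $x\notin Z$ to $0^n1K(x)$, where $n$ is least such that no point of $Z$ shares its first $n$ digits with $x$. This map is continuous. The first digit of the answer tells us whether $x\in Z$, and hence which way of solving $P$ to use.
\end{proof}

\subsection{Independent families}

The next two constructions are diagonalizations of length $\cont$. A construction of this kind was used by \textsc{Brattka} \cite{dis} to obtain very weak discontinuous problems. For a sequence $(I_n)_{n\in\N}$ and $a\subseteq\N$, we put $\bar a=\N\setminus a$ and $\widehat I_a=\prod_{m\in a}\prod_{j\in\N}I_m$.

\begin{lemma}\label{lem:indep}
Let $\mathcal{X}$ be a non-empty set of at most $\cont$ pairs $(R,E)$ of problems with $R\nleq E$. There are problems $I_n$, $n\in\N$, such that:
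\begin{enumerate}[(1)]
\item $0^\N\in\dom(I_n)$, and $x\in\dom(I_n)$ implies $0x\in\dom(I_n)$ and $I_n(0x)=I_n(x)$. In particular, $I_n$ is $\sigma$-prime.
\item Each set $I_n(x)$ is closed under changing finitely many digits.
\item $R\wedge\bigwedge_{n\in a}I_n\nleq E\times\widehat I_{\bar a}$ for all $(R,E)\in\mathcal{X}$ and $a\subseteq\N$. For $a=\emptyset$ the left side is $R$.
\end{enumerate}
We call such a sequence \emph{independent for $\mathcal{X}$}.
\end{lemma}

\begin{proof}
We build sets $X_n\subseteq\Baire$ of \emph{keys}, and for each key $k$ a countable set $F_k$ closed under finite changes. The instances of $I_n$ will be $0^\N$ and all $0^j1k$ with $k\in X_n$, and
\[
I_n(0^\N)=\Baire,\qquad I_n(0^j1k)=\Baire\setminus F_k.
\]
This ensures (1) and (2).

List all tuples $(R,E,a,K,H)$, where $(K,H)$ is a candidate, in a sequence of length $\cont$. Each stage declares countably many reals \emph{spent}, and only a real not spent before is ever added to a set $X_n$. At the stage for $(R,E,a,K,H)$, choose an unspent $k$, add it to $X_n$ for all $n\in a$, and declare it spent. Let $t=\langle 1k\rangle_{n\in a}$.

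Suppose first that, for some $r\in\dom(R)$, the value $K(r,t)$ is undefined or is not an instance of $E\times\widehat I_{\bar a}$ as constructed so far. Declare spent every $k'$ for which a coordinate of $K(r,t)$ has the form $0^j1k'$, and put $F_k=\emptyset$. Then $K(r,t)$ never becomes an instance.

Otherwise, choose $w$ outside all sets $F_{k'}$ defined earlier. This is possible as their union has size less than $\cont$. Since $k\notin X_m$ for $m\in\bar a$, the constant sequence $\bar w$ solves the $\widehat I_{\bar a}$-part of every $K(r,t)$. As $R\nleq E$, there are $r$ and a solution $e$ to the $E$-part of $K(r,t)$ such that $H(\langle r,t\rangle,\langle e,\bar w\rangle)$ is not a correct solution on the $R$-side. If this value is an answer $v$ on the side of some $I_n$, let $F_k$ consist of the finite modifications of $v$. If not, let $F_k=\emptyset$. In each case $(K,H)$ fails to be a reduction.
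\end{proof}

\begin{corollary}\label{cor:pure}
For any degrees $P$ and $C$, $P$ is the infimum of the degrees of those problems $X\ge P$ that are nowhere below $C$.
\end{corollary}

\begin{proof}
Let $R\nleq P$. Choose $R'\nleq C$, let $(I_n)$ be independent for $\{(R,P),(R',C)\}$, and put $X=P\times\widehat I_\N$. Then $R\nleq X$, and $I_n\nleq C$ for all $n$. A non-empty basic open subset $V$ of $\dom(X)$ constrains only finitely many coordinates, so $I_n\le X|_V$ for some $n$. Hence $X$ is nowhere below $C$.
\end{proof}

\subsection{Thin problems}

Fix a well-ordering $\prec$ of $\Baire$ of type $\cont$. Let $M(\langle k,k'\rangle)$ be $\{0^\N\}$ if $k\prec k'$, and $\{1^\N\}$ otherwise.

\begin{definition}
Let $x_\alpha\in\dom(P)$ for $\alpha<\cont$, and let $(k_\alpha)_{\alpha<\cont}$ be strictly $\prec$-increasing. Define problems $U$ and $D$ with the instances $d_\alpha=\langle x_\alpha,k_\alpha\rangle$ by
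\[
U(d_\alpha)=\{k_\beta\mid\beta>\alpha\},\qquad
D(d_\alpha)=P(x_\alpha)\cup\{0^j2k\mid j\in\N,\ k\in U(d_\alpha)\}.
\]
We call $D$ a \emph{thinning} of $P$, and write $x(d_\alpha)=x_\alpha$.
\end{definition}

Clearly $D\le P$. Given two distinct instances, $M$ tells us which has the later key, and that key solves the other instance. Thus
\begin{equation}\label{eq:thin}
D|_X\wedge D|_Y\le D|_X\wedge U|_Y\le U|_X\wedge U|_Y\le M\qquad\text{for disjoint } X,Y\subseteq\dom(D).
\end{equation}
It is essential that the bound $M$ depends neither on $P$ nor on the problem $E$ in the next lemma. Attaching a tag to the instances in order to diagonalize is an idea also found in \cite{lmpsv}.

\begin{lemma}\label{lem:thin}
If $P\nleq E$, then some thinning $D$ of $P$ satisfies $D\nleq E$.
\end{lemma}

\begin{proof}
List the candidates as $(K_\alpha,H_\alpha)_{\alpha<\cont}$. Each stage may \emph{ban} one real. At stage $\alpha$, let $k_\alpha$ be the $\prec$-least real that has been neither used nor banned. The resulting sequence is strictly increasing.

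With the second coordinate of their instance fixed to $k_\alpha$, the maps $K_\alpha,H_\alpha$ do not reduce $P$ to $E$. So there is $x_\alpha\in\dom(P)$ such that, for $d_\alpha=\langle x_\alpha,k_\alpha\rangle$, either $K_\alpha(d_\alpha)$ is not an instance of $E$, or for some $e\in E(K_\alpha(d_\alpha))$ the value $v=H_\alpha(d_\alpha,e)$ is undefined or outside $P(x_\alpha)$. If $v$ has the form $0^j2k$, ban $k$. Then $(K_\alpha,H_\alpha)$ fails for $D$ at $d_\alpha$.
\end{proof}

As a first application, we describe $\Gamma$ above $M$ in terms of the order.

\begin{proposition}\label{prop:gamma}
Let $Q\ge M$. Then $\Gamma Q$ is the supremum of all degrees $D$ for which there is a degree $W$ such that
\begin{enumerate}[(a)]
\item $D\wedge W\le Q$, and
\item $D\le R$ for every $\sigma$-prime $R\ge W$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) and (b) hold, then $D\le\Gamma W$. So $D$ is continuous on a closed set, and on the complement it is below $D\wedge W\le Q$. Hence $D\le\Gamma Q$.

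Now let $\Gamma Q\nleq E$, and let $D\nleq E$ be a thinning of $\Gamma Q$, with associated problem $U$. Let $Y_n$ be the clopen set of instances $d$ such that $x(d)$ begins with $0^n1$, and let $W$ be the restriction of $U$ to $\bigcup_n Y_n$. This set is non-empty since $D$ is discontinuous. It suffices to verify (a) and (b).

Consider an instance $(d,w)$ of $D\wedge W$ with $w\in Y_n$. If $d\in Y_n$, then $D\le_d Q$. If not, then $D\wedge W\le_{(d,w)}M$ by (\ref{eq:thin}). This gives (a).

Let $R\ge W$ have a centre $r$. For each $n$ choose a reduction $(K_n,H_n)$ of $W$ to $R$ such that all values of $K_n$ share their first $n$ digits with $r$. For $d\in Y_n$, query $K_n(d)$, and on receiving $e$ return $0^n2H_n(d,e)$. If $x(d)=0^\N$, query $r$ and return $0^\N$. Both maps are continuous, and they witness $D\le R$.
\end{proof}

\section{Main results}

\subsection{Recovering a degree from its code}

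\begin{definition}
A \emph{gauge} consists of a degree $B\ge M$ and $\sigma$-prime degrees $A_{j,i}$, for $j\in\N$ and $i<2$, such that $T_z\nleq\Gamma B_z$ for all $z\in\Cantor$, where
\[
T_z=\bigwedge_j A_{j,z(j)},\qquad B_z=B\vee\bigvee_j A_{j,1-z(j)}.
\]
We also put $T=\bigwedge_j(A_{j,0}\vee A_{j,1})$ and $O=B\vee\bigvee_j(A_{j,0}\wedge A_{j,1})$.
\end{definition}

Note that $O\le B_z$ for all $z$.

\begin{lemma}\label{lem:gauge}
Let $B\ge M$, and let $(I_n)$ be independent for a set containing a pair $(R,\Gamma B)$. Any $\sigma$-prime degrees $A_{j,i}$ with $I_{2j+i}\le A_{j,i}\le B\times I_{2j+i}$ form a gauge with $B$.
\end{lemma}

\begin{proof}
Fix $z$ and let $a=\{2j+z(j)\mid j\in\N\}$. Then $T_z\ge\bigwedge_{n\in a}I_n$ and $B_z\le\bigvee_{m\in\bar a}(B\times I_m)$. By independence it suffices to show
\[
\Gamma\Big(\bigvee_{m\in\bar a}(B\times I_m)\Big)\le\Gamma B\times\widehat I_{\bar a}.
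\]
On input $0^\N$, give $0^\N$ to every factor. On input $0^j1m\langle b,x\rangle$, give $0^j1b$ to $\Gamma B$, give $0^jx$ to one copy of $I_m$, and give $0^\N$ to all other factors. This is continuous, and the first digit of the answer from $\Gamma B$ distinguishes the two cases.
\end{proof}

Fix a gauge for the remainder of this subsection.

\begin{definition}\label{def:cert}
Let $G$ be a code. A degree $S$ is \emph{supported by $G$} if $S\le T$, and $S\le B_z$ for all $z\notin G$. A degree $D$ is \emph{$G$-certified} if there are degrees $D_{n,i}$, for $n\in\N$ and $i<2$, such that:
\begin{enumerate}[(C1)]
\item $D\le D_{n,0}\vee D_{n,1}$ and $D_{n,0}\wedge D_{n,1}\le B$ for all $n$.
\item $D\le B\vee\bigvee_n D_{n,1-x(n)}$ for all $x\in\Cantor\setminus\dom(P_G)$.
\item $D\wedge S\le\Gamma Q$ for all $S$ supported by $G$, where
\[
Q=O\vee\bigvee_{n,i}(D_{n,i}\wedge A_{2n,1-i}).
\]
\end{enumerate}
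\end{definition}

Informally, (C1) labels the instances of $D$ by reals $x$, and the instances of $S$ carry labels $\langle x',y\rangle\in G$. The degree $Q$ handles the pairs of instances with $x\ne x'$. So (C3) says that when $x=x'$, access to a solution $y\in P_G(x)$ makes $D$ continuous.

\begin{proposition}\label{prop:lower}
Every thinning $D$ of $P_G$ is $G$-certified. As witnesses one may take $D_{n,i}=B\vee D|_{\{d\mid x(d)(n)=i\}}$.
\end{proposition}

\begin{proof}
(C1) follows from (\ref{eq:thin}) and distributivity. If $x\notin\dom(P_G)$, then each $x(d)$ differs from $x$ at some $n$, and $D\le_d D_{n,1-x(n)}$. This gives (C2).

Let $S$ be supported by $G$, and let $\ell$ be a labelling with $S\le_s A_{j,\ell(s)(j)}$ for all $s,j$. If $z=\ell(s)\notin G$, then $S\le B_z$, so $S\le_s B$ or $S\le_s A_{j,1-z(j)}$ for some $j$. Either way $S\le_s O$. Thus $\ell$ maps $\Ess_O(S)$ into $G$. Consider the closed set
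\[
Z=\{(d,s)\mid s\in\Ess_O(S)\text{ and }\ell(s)(2n)=x(d)(n)\text{ for all }n\}.
\]
For $(d,s)\in Z$ we have $\ell(s)=\langle x(d),y\rangle$ with $y\in P_G(x(d))\subseteq D(d)$. So $D\wedge S$ is continuous on $Z$. For $(d,s)\notin Z$, either $S\le_s O$, or there are $n,i$ with $x(d)(n)=i$ and $\ell(s)(2n)=1-i$, and then $D\wedge S\le_{(d,s)}D_{n,i}\wedge A_{2n,1-i}$. Now Lemma \ref{lem:gamma} gives (C3).
\end{proof}

For the converse, fix representatives of the $A_{j,i}$ with centres $c_{j,i}$. Then $T_z$ is a concrete problem with the centre $t_z=\langle c_{j,z(j)}\rangle_j$, which depends continuously on $z$. Define a problem $T^G$ by
\[
T^G(\langle z,t\rangle)=T_z(t)\qquad\text{for } z\in G,\ t\in\dom(T_z).
\]
Clearly $T^G\le T$. If $z'\notin G$, each $z\in G$ differs from $z'$ at some $j$, and $T^G\le_{\langle z,t\rangle}A_{j,1-z'(j)}$. So $T^G$ is supported by $G$.

Choose a degree $B^+$ above $B$ and above all the implications
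\begin{equation}\label{eq:bound}
(T_z|_V)\to B_z,\qquad z\in\Cantor,\ V\text{ basic open},\ T_z|_V\nleq B_z.
\end{equation}
There are only $\cont$ of these, so $B^+$ exists. It depends on the gauge alone.

\begin{proposition}\label{prop:upper}
For each code $G$ there is an upper bound $\Theta_G$ of the $G$-certified degrees such that $X\le\Theta_G$ implies $X\le P_G$ whenever $X$ is nowhere below $B^+$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\Theta_G(\langle 0^\N,x\rangle)&=0P_G(x)&&\text{for }x\in\dom(P_G),\\
\Theta_G(\langle 0^n1q,x\rangle)&=1B^+(q)&&\text{for }q\in\dom(B^+),\ x\in\Cantor.
\end{align*}
In a reduction of $X$ to $\Theta_G$, the instances sent to the second kind of query form an open set on which $X$ is below $B^+$. If $X$ is nowhere below $B^+$, this set is empty and $X\le P_G$.

Let $D$ be $G$-certified, and let $\ell$ be a labelling with $D\le_d D_{n,\ell(d)(n)}$ for all $d,n$. By (C3) and Lemma \ref{lem:gamma}, there are a closed set $Z\subseteq\dom(D\wedge T^G)$ and a continuous choice function $h$ for $D\wedge T^G$ on $Z$, such that $D\wedge T^G$ is below $Q$ on the complement of $Z$. Fix $d\in\Ess_{B^+}(D)$, and put $x=\ell(d)$.

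\begin{enumerate}[(1)]
\item \textbf{Claim:} $x\in\dom(P_G)$.

Otherwise (C2) gives $D\le_d B$ or $D\le_d D_{n,1-x(n)}$ for some $n$. As $D\le_d D_{n,x(n)}$, the second case also gives $D\le_d B$ by (C1). This contradicts the choice of $d$.

\item \textbf{Claim:} If $y\in P_G(x)$, $z=\langle x,y\rangle$ and $t\in\Ess_{B_z}(T_z)$, then $(d,\langle z,t\rangle)\in Z$.

If not, then $D\wedge T_z\le_{(d,t)}Q$. So at $(d,t)$, the problem $D\wedge T_z$ is locally below one of the joinands of $Q$. The joinands $O$ and $D_{n,x(n)}\wedge A_{2n,1-x(n)}$ are below $B_z$. Each remaining joinand is below some $D_{n,1-x(n)}$, and in that case $D\le_d D_{n,x(n)}$ and (C1) give $D\wedge T_z\le_{(d,t)}B$.

In all cases there are basic neighbourhoods $V'$ of $d$ and $V$ of $t$ with $D|_{V'}\wedge T_z|_V\le B_z$. Since $T_z|_V\nleq B_z$, we get $D|_{V'}\le B^+$ from (\ref{eq:bound}), a contradiction.

\item \textbf{Claim:} For $y$ and $z$ as above, $h(d,\langle z,t_z\rangle)$ is defined and lies on the $D$-side.

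As $t_z$ is a centre and $T_z\nleq B_z$, we have $t_z\in\Ess_{B_z}(T_z)$. So the value is defined by Claim 2. Suppose it is on the $T^G$-side. By Claim 2 and the continuity of $h$, there is a neighbourhood $V$ of $t_z$ such that $t\mapsto h(d,\langle z,t\rangle)$ yields a continuous choice function for $T_z$ on $V\cap\Ess_{B_z}(T_z)$. On the rest of $V$, the problem $T_z$ is below $B_z$. Hence $T_z\le T_z|_V\le\Gamma B_z$, contrary to the definition of a gauge.
\end{enumerate}

Thus $\ell$, together with the continuous map
\[
(d,y)\mapsto h\big(d,\langle z,t_z\rangle\big),\qquad z=\langle\ell(d),y\rangle,
\]
yields a reduction to $P_G$ of the restriction of $D$ to the closed set $\Ess_{B^+}(D)$. On the complement, $D$ is below $B^+$. Pairing the forward map from the proof of Lemma \ref{lem:gamma} with $\ell$, we obtain $D\le\Theta_G$.
\end{proof}

For each code $G$, let $\mathcal{D}_G$ be a set of $G$-certified degrees containing all thinnings of $P_G$. Unless stated otherwise, we take all $G$-certified degrees. Define
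\begin{align*}
R\trianglelefteq G\quad&\text{iff}\quad R\text{ is below every upper bound of }\mathcal{D}_G,\\
G\sqsubseteq R\quad&\text{iff}\quad P_G\le P_{G'}\text{ for every code }G'\text{ with }R\trianglelefteq G'.
\end{align*}
The condition $P_G\le P_{G'}$ is a statement of $\Arith$ about codes. Degrees enter these definitions only through the order and the operator $\Gamma$.

\begin{theorem}\label{thm:recover}
For every gauge and every code $G$:
\begin{enumerate}[(1)]
\item $G\sqsubseteq R$ implies $P_G\le R$.
\item $G\sqsubseteq X$ for every $X\ge P_G$ that is nowhere below $B^+$.
\item The degree of $P_G$ is the infimum of $\{R\mid G\sqsubseteq R\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G'$ be a code of $R$. By Lemma \ref{lem:thin}, each upper bound of $\mathcal{D}_{G'}$ is above $P_{G'}$, so $R\trianglelefteq G'$. This gives (1). For (2), $X\trianglelefteq G'$ implies $X\le\Theta_{G'}$, and so $P_G\le X\le P_{G'}$. Item (3) follows by Corollary \ref{cor:pure}.
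\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
The identity is the only automorphism of $\C$, and the only automorphism of $\C_0$.
\end{theorem}

\begin{proof}
Let $\pi$ be an automorphism. It preserves suprema, infima and $\sigma$-primeness. Put $B=M\vee\pi^{-1}(M)$. For $Q\ge B$, both $Q$ and $\pi(Q)$ are above $M$, so $\pi(\Gamma Q)=\Gamma\pi(Q)$ by Proposition \ref{prop:gamma}.

By Lemma \ref{lem:gauge}, $B$ is part of a gauge. The image of this gauge under $\pi$ is again a gauge. A degree $D$ is $G$-certified for the first gauge iff $\pi(D)$ is $G$-certified for the second. Hence $G\sqsubseteq R$ holds for the first gauge iff $G\sqsubseteq\pi(R)$ holds for the second. Applying Theorem \ref{thm:recover}(3) to both gauges shows that $\pi$ fixes the degree of $P_G$.
\end{proof}

\begin{theorem}\label{thm:cones}
If $\pi$ is an order isomorphism from the upper cone of $L$ onto the upper cone of $L'$, then $L=L'$ and $\pi$ is the identity.
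\end{theorem}

\begin{proof}
Choose $\sigma$-prime degrees $N>L$ and $N'>L'$, and then a $\sigma$-prime $B$ with $B\ge N\vee M$ and $\pi(B)\ge N'\vee M$.

Suppose $R\ge N$ is $\sigma$-prime within the cone of $L$, and $R\le\bigvee_n Q_n$. Then $R\le Q_n\vee L$ for some $n$. It follows that $N\le Q_n$, and hence $R\le Q_n$. So $R$ is $\sigma$-prime. The same holds for $N'$ and $L'$. Therefore $R\ge B$ is $\sigma$-prime iff $\pi(R)$ is.

For $Q\ge B$, conditions (a) and (b) of Proposition \ref{prop:gamma} survive replacing $D$ by $D\vee L$ and $W$ by $W\vee B$. So we may require $D\ge L$ and $W\ge B$ there, and likewise for $L'$ and $\pi(B)$. Thus $\pi(\Gamma Q)=\Gamma\pi(Q)$ for $Q\ge B$.

Take the gauge $A_{j,i}=B\times I_{2j+i}$ from Lemma \ref{lem:gauge}. Its image is a gauge. As $L$ is below all members of the first gauge, the conditions in Definition \ref{def:cert} survive joining $L$ to $D$, $D_{n,i}$ and $S$, and the same holds for $L'$ and the second gauge. So $\trianglelefteq$ and $\sqsubseteq$ can be evaluated within the cones, and $\pi$ preserves them.

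By Theorem \ref{thm:recover}(1),(2) and Corollary \ref{cor:pure}, the infimum of $\{R\ge L\mid G\sqsubseteq R\}$ is $P_G\vee L$, and likewise for $L'$. Hence $\pi(P\vee L)=P\vee L'$ for every $P$. Taking $P=L$ gives $L\le L'$. By symmetry $L=L'$, and then $\pi$ is the identity.
\end{proof}

\subsection{Definability}

It remains to replace the quantifiers over sequences and codes by quantifiers over degrees. Coding arithmetic by irreducible elements follows the approach of \cite{shafer}. Call $X$ a \emph{component} of $N$ if $X$ is join-irreducible and there is a $Y$ with $X\vee Y=N$ and $X\nleq Y$. This is a first-order condition. By distributivity, join-irreducible degrees are join-prime.

\begin{lemma}\label{lem:comp}
Every degree has at most countably many components. If the $I_n$, $n\in\N$, are $\sigma$-prime and pairwise incomparable, they are exactly the components of $\bigvee_n I_n$.
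\end{lemma}

\begin{proof}
Let $X$ be a component of $N$, with witness $Y$. Considering a point of $\Ess_Y(N)$, we find a basic open $V$ with $N|_V\le X$ and $N|_V\nleq Y$. If a component $X'$ is assigned the same $V$, then $X'\nleq Y$, so $X'\le X$. By symmetry $X=X'$.

For the second part, $I_n$ is a component with witness $\bigvee_{m\ne n}I_m$. Conversely, let $X$ be a component with witness $Y$. Some $I_n$ is not below $Y$, so $I_n\le X$. Then $X\nleq\bigvee_{m\ne n}I_m$, and so $X\le I_n$.
\end{proof}

Note that the members of an independent sequence are pairwise incomparable.

\begin{lemma}\label{lem:defprime}
Being $\sigma$-prime is first-order definable without parameters. Consequently, one formula defines $\Gamma Q$ from $Q$ for all $Q\ge M$.
\end{lemma}

\begin{proof}
For degrees $C$ and $N$, where $N$ has a component, put
\[
\mathcal{Y}(N,C)=\{Y\mid Y\wedge X\le C\text{ for some component }X\text{ of }N\}.
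\]
We claim that $R$ is $\sigma$-prime iff, for all such $N$ and $C$, whenever $R$ is below every upper bound of $\mathcal{Y}(N,C)$, it belongs to $\mathcal{Y}(N,C)$.

If a component of $N$ is below $C$, then $\mathcal{Y}(N,C)$ contains all degrees. Otherwise it is the union of the lower cones of the countably many degrees $X\to C$, and their join is an upper bound. So $\sigma$-prime degrees satisfy the condition.

Conversely, let $R\le\bigvee_n R_n$ with $R\nleq R_n$ for all $n$. Let $(I_n)$ be independent for $\{(R,R_n)\mid n\in\N\}$. Put $N=\bigvee_n I_n$ and $C=\bigvee_n(R_n\wedge I_n)$. Each $R_n$ lies in $\mathcal{Y}(N,C)$, so $R$ is below every upper bound. But $C\le R_n\times\widehat I_{\N\setminus\{n\}}$, so $R\wedge I_n\nleq C$ for all $n$.

The second assertion now follows from Proposition \ref{prop:gamma}.
\end{proof}

\begin{proposition}\label{prop:params}
With suitable parameters, $(\C,\le)$ interprets a copy of $\Arith$ and defines the relation between codes in this copy and their degrees.
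\end{proposition}

\begin{proof}
Let $(I_n)$ be independent for a pair $(R,M)$ with $R\nleq M$, and put $I^{(n)}=\bigvee_{m\ne n}I_m$. Then $I_n\nleq M\vee I^{(n)}$. Choose $B$ above $M$ and above all $I_n\to(M\vee I^{(n)})$. Let $(J_n)$ be independent for a set consisting of a pair $(R',\Gamma B)$ and all pairs $(I_n,I_l)$ with $n\ne l$. By Lemma \ref{lem:gauge}, $B$ and $A_{j,i}=J_{2j+i}$ form a gauge. In the claims below, ``definable'' allows parameters.

\begin{enumerate}[(1)]
\item \textbf{Claim:} Every relation on $\{I_n\mid n\in\N\}$ is definable.

The set itself is definable by Lemma \ref{lem:comp}, and any subset is defined by its join. Let $\mathcal{H}$ be a graph on $\N$, and let $C$ be the join of the $I_m\wedge I_n$ with $\{m,n\}\in\mathcal{H}$. For $m\ne n$, the degree $I_m\wedge I_n$ is $\sigma$-prime and is below no $I_l$ with $l\ne m,n$. So $I_m\wedge I_n\le C$ iff $\{m,n\}\in\mathcal{H}$.

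Thus all graphs are definable, and hence so are all partial functions from even to odd numbers or from odd to even numbers. Every function $\N\to\N$ is a finite union of such functions and compositions of two of them. In particular the projections of a pairing function are definable, and the claim follows. We let $I_n$ represent the number $n$.

\item \textbf{Claim:} The map $I_n\mapsto J_n$ is definable.

The $J_m$ are the components of their join, and $J_m\wedge I_n\le\bigvee_l(J_l\wedge I_l)$ iff $m=n$. Indeed, the left side is $\sigma$-prime. If $m\ne n$, independence of $(J_l)$ shows that it is neither below $J_n$ nor below any $I_l$ with $l\ne n$.

\item \textbf{Claim:} $\Arith$ is interpreted.

Let a degree $X$ represent the real $z$ with $z(n)=1$ iff $I_n\le X$. Every real is represented by a join of some $I_n$. The degree $B_z$ is then definable from $X$, as the supremum of a definable set. Let a degree $S$ represent the set $\{z\mid S\nleq B_z\}$. The empty set is represented by $\one$. A code $G$ is represented by $T^G$, since $T^G$ is supported by $G$ and $T_z\le T^G$ for $z\in G$.

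\item \textbf{Claim:} The sets $\mathcal{D}_G$ can be chosen uniformly definable from a representative of $G$.

For degrees $D$ and $C$, let $Y_j$ be the greatest $Y\le D$ with $Y\wedge I_j\le C$. It exists by Theorem \ref{thm:hp}. Let $\mathcal{D}_G$ consist of those $D$ which, for some $C$, satisfy (C1)--(C3) with $D_{n,i}=B\vee Y_{2n+i}$. All joins and meets involved are suprema and infima of definable sets, and $\Gamma$ is only applied above $M$. So this is a first-order condition.

We must check that $\mathcal{D}_G$ contains each thinning $D$ of $P_G$. For $j=2n+i$, let $D^j$ be the restriction of $D$ to $\{d\mid x(d)(n)=i\}$, and put $j'=2n+1-i$. Take $C=\bigvee_j(D^j\wedge I_j)$. Then $D^j\le Y_j$, and by (\ref{eq:thin})
\[
Y_j\wedge D^{j'}\wedge I_j\le D^{j'}\wedge(D^j\vee I^{(j)})\le M\vee I^{(j)}.
\]
So $Y_j\wedge D^{j'}\le B$. As $Y_j\le D^j\vee D^{j'}$, we get $B\vee Y_j=B\vee D^j$. These are the witnesses from Proposition \ref{prop:lower}.
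\end{enumerate}

The relations $\trianglelefteq$ and $\sqsubseteq$ are now definable, and Theorem \ref{thm:recover}(3) defines the degree of $P_G$ from a representative of $G$.
\end{proof}

\begin{theorem}\label{thm:biint}
$\C$ and $\C_0$ are biinterpretable with $\Arith$ without parameters.
\end{theorem}

\begin{proof}
We remove the parameters by means of rigidity, as in \cite{sw}. Let $\bar p_0$ be the parameters from Proposition \ref{prop:params}. Any $\cont$ codes can be stored as the sections of a single set of reals. So there is a formula $\psi$ such that every set of at most $\cont$ degrees is defined by $\psi$ for some choice of parameters. Call any set defined by $\psi$, with arbitrary parameters, a \emph{$\psi$-set}. We can quantify over $\psi$-sets in first-order logic.

Call a tuple $\bar p$ \emph{good} if the formulas of Proposition \ref{prop:params}, with $\bar p$ in place of $\bar p_0$, have the following properties.
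\begin{enumerate}[(i)]
\item They interpret an extensional structure in the language of $\Arith$ whose numbers form the non-negative part of a discretely ordered ring.
\item Every non-empty $\psi$-set of numbers has a least element.
\item Up to the interpreted equality, every $\psi$-set of numbers is the extension of a real, and every $\psi$-set of reals is the extension of a third-order object.
\item The relation between codes and degrees induces an isomorphism from the interpreted codes, modulo reducibility, onto the degrees.
\end{enumerate}
Goodness is first-order, and $\bar p_0$ is good. If $\bar p$ is good, (i) and (ii) show that its numbers are standard. By (iii), all reals occur, and then so do all sets of reals. Thus $\bar p$ interprets a copy of $\Arith$. The isomorphism in (iv) therefore induces an automorphism of $\C$, which is the identity by Theorem \ref{thm:rigid}. So it sends each code to its own degree.
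\end{proof}

\begin{corollary}\label{cor:def}
A relation on degrees is first-order definable without parameters in $(\C,\le)$ iff the corresponding relation on codes is definable in $\Arith$.
\end{corollary}

\begin{proof}
A formula about degrees translates into one about codes. Conversely, a formula of $\Arith$ can be evaluated in the copy given by any good tuple.
\end{proof}

In particular, the order defines the product, the compositional product, and finite and infinite parallelization. It defines the degrees of $\mathrm{LPO}$, $\mathrm{LLPO}$, $\mathrm{C}_\N$, $\mathrm{WKL}$, $\lim$ and $\mathrm{C}_\Baire$ (see \cite{survey} for all of these). It also defines the set of degrees of single-valued problems, and the set of degrees of problems with a Borel graph.

\begin{corollary}
The first-order theory of $(\C,\le)$ is recursively isomorphic to the theory of $\Arith$. There is a sentence that holds in $\C$ iff the continuum hypothesis holds.
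\end{corollary}

\begin{proof}
The two translations above are computable and can be made injective, so Myhill's isomorphism theorem applies. The continuum hypothesis is a sentence of $\Arith$.
\end{proof}

\section{Embedding finite Heyting algebras}\label{sec:jan}

Let $\Th(\mathfrak{L})$ be the set of propositional formulas that always evaluate to $\top$ in the Heyting algebra $\mathfrak{L}$. Jankov's logic $\Jan$ is intuitionistic logic with the axiom $\neg p\vee\neg\neg p$. The degrees $P$ with $P\times P\le P$, together with $\top$, form a Heyting algebra $\C^*$ with meet $\wedge$ and join $\times$. It is shown in \cite{hp} that $\Jan$ is contained in $\Th(\C_0)$, $\Th(\C)$ and $\Th(\C^*)$.

For the reverse inclusions we follow the pattern known from the Medvedev lattice \cite{sorbi}. We use the fact that every formula outside $\Jan$ fails, for some $n$, in the Heyting algebra of upward closed subsets of $(\mathcal{P}(n),\subseteq)$ \cite{jankov,mss}. The next lemma extends the meet-irreducibility of $\one$ proved in \cite{hp}.

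\begin{lemma}\label{lem:meet}
If every set $N(x)$ is closed under finite changes, then $P\wedge Q\le N$ implies $P\le N$ or $Q\le N$.
\end{lemma}

\begin{proof}
Let $(K,H)$ witness $P\wedge Q\le N$. If there is a $p\in\dom(P)$ for which $H$ always answers on the $Q$-side, then $Q\le N$. Otherwise, for each $p$ there are $q$ and $y\in N(K(p,q))$ such that $H(\langle p,q\rangle,y)$ is on the $P$-side. This persists for all $p'$ near $p$ and all $y'\in N(K(p',q))$ that extend a certain prefix $\tau$ of $y$. Overwriting the first digits of the oracle's answer with $\tau$ shows $P\le_p N$. Hence $P\le N$.
\end{proof}

\begin{theorem}\label{thm:jan}
$\Th(\C_0)=\Th(\C)=\Th(\C^*)=\Jan$.
\end{theorem}

\begin{proof}
Fix $n$ and an independent sequence $(I_m)$. For non-empty $a\subseteq n$, let $N_a=\bigvee_{m\in a}I_m$ in the cases of $\C_0$ and $\C$, and let $N_a=\widehat I_a$ in the case of $\C^*$. Let $N_\emptyset$ be the least element of the lattice in question. Then $N_a\le N_b$ iff $a\subseteq b$, and the join of $N_a$ and $N_b$ is $N_{a\cup b}$. Each $N_a$ is meet-prime, by Lemma \ref{lem:meet} or, for $\bot$, trivially. So $X\to N_a$ is $\top$ if $X\le N_a$, and is $N_a$ otherwise.

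For upward closed $\mathcal{U}\subseteq\mathcal{P}(n)$ put $e(\mathcal{U})=\bigwedge_{a\in\mathcal{U}}N_a$, with $e(\emptyset)=\top$. Then $e(\mathcal{U})\le N_b$ iff $b\in\mathcal{U}$, so $e$ is injective. It turns unions into meets and, by distributivity, intersections into joins. Its range contains the least and the greatest element. The range is closed under implication, because
\[
e(\mathcal{U})\to e(\mathcal{V})=\bigwedge_{b\in\mathcal{V}\setminus\mathcal{U}}N_b
\]
is the image of the upward closure of $\mathcal{V}\setminus\mathcal{U}$. So the range is a Heyting subalgebra, isomorphic to the lattice of downward closed subsets of $\mathcal{P}(n)$. As $\mathcal{P}(n)$ is self-dual, this is isomorphic to the lattice of upward closed subsets. Hence every formula outside $\Jan$ fails in each of the three algebras.
\end{proof}

\section{Summary}

The table collects our results for the three Heyting algebras found in \cite{hp}. A question mark indicates a case that our method does not decide.
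\[
\begin{array}{l|ccc}
 & \C_0 & \C & \C^*\\
\hline
\text{Rigid?} & \textsc{Yes} & \textsc{Yes} & ?\\
\text{Biinterpretable with }\Arith\text{?} & \textsc{Yes} & \textsc{Yes} & ?\\
\text{Propositional theory} & \Jan & \Jan & \Jan
\end{array}
\]
In $\C^*$, a reduction to a join need not split the domain, so labellings are unavailable. Our proof also depends on a well-ordering of the reals. It does not tell us whether the degrees of Borel problems, which form a definable subset of $\C$, are rigid as a structure of their own, nor whether $\C$ is rigid under the axiom of determinacy.

\end{document}
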